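\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\apx}{\textsc{Apx}}
\newcommand{\eps}{\varepsilon}

\title[Optimal Badge Design with a Unique Equilibrium]{Optimal Badge Design with a Unique Equilibrium, without Regularity or Symmetry and for Any Value of Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Websites reward costly contributions with badges, which users value for the social status they confer. Immorlica, Stoddard and Syrgkanis proved that a leaderboard with a cutoff maximizes total contributions and has a unique equilibrium. They assumed that abilities are identically distributed, that the distribution is regular, and that a tie is as bad as a loss. We remove all three assumptions. For arbitrary independent atomless ability distributions with full support on intervals $[0,\bar v_i]$, and for any value of ties, we construct an optimal badge mechanism with a unique Bayes-Nash equilibrium. Ironing the leaderboard is not enough: in some instances every optimal ironed leaderboard has a second equilibrium that yields an arbitrarily small fraction of the optimum. We also give tight bounds for simple mechanisms. With regular abilities and concave status, the approximation ratio of $m$ absolute thresholds is exactly $1+1/m$. For general status functions and $n$ users it is $(1+o(1))\ln n/(m(1-n^{-1/m}))$.
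\end{abstract}

\maketitle

\section{Introduction}

A site that lives on reviews, answers or edits usually cannot pay the people who write them. What it can do is sort them into ranks and display the ranks as badges. A badge is worth more when fewer people hold it, so the effort that a user is willing to make depends on the effort she expects from everyone else. The designer therefore has two tasks. The badges should support a high level of effort in equilibrium, and they should not also support an equilibrium in which everybody does little.

Immorlica, Stoddard and Syrgkanis \cite{ISS} accomplished both with one mechanism. Their leaderboard with a cutoff gives the bottom badge to all users who contribute less than a threshold and ranks the others. They proved that it is optimal and that its equilibrium is unique. The theorem requires abilities drawn from a common regular distribution, and it requires that a user dislikes an opponent with an equal badge as much as one with a better badge. For linear status they also solved the cases in which a tie counts as a win or as half a loss. For other values of ties they observed that the optimal allocation is complicated and turned to approximation.

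This leaves three questions.
\begin{enumerate}
\item Can the optimum be reached in a unique equilibrium when abilities are irregular, or when users are drawn from different populations?
\item Does the answer depend on how users value ties?
\item Exactly how much is lost by the simple mechanisms used in practice?
\end{enumerate}

\subsection{Our Contributions}

Our main result, Theorem~\ref{thm:main}, answers the first two questions. For all independent ability distributions in our model, every strictly decreasing status function and every value of ties, there is an optimal badge mechanism with a unique equilibrium. Uniqueness holds among all Bayes-Nash equilibria, including mixed and asymmetric ones.

The optimal allocation of status comes from Myerson's ironing \cite{Myerson}. The new part is making it the only equilibrium outcome. Ironing pools users at a common contribution, and strong users may then be content to stay in the pool if they expect other strong users to do so. Example~\ref{ex:bad} shows that this can destroy almost all contributions, however the leaderboard scores the contributions that are not meant to be made.

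Our mechanism treats countably many contribution levels as \emph{tickets}. A ticket is a bet on the behavior of the other users, paid for in effort and paid out in status. No ticket is profitable in the intended equilibrium, while any other candidate equilibrium makes some ticket profitable. When ties count as losses, all tickets can be placed below the cutoff, and their prices can be arbitrarily small.

For the third question we return to identically distributed users who count ties as losses. For regular abilities and concave status, the ratio of $m$ absolute thresholds is exactly $1+1/m$. The bounds in \cite{ISS} were $3$ for one threshold and $m/(m-2)$ for $m$ thresholds. Without regularity, the ratio of one threshold is exactly $5/2$. For regular abilities and general status functions we determine the ratio up to a factor $1+o(1)$, uniformly in $m$. In particular, $\lceil\log_2n\rceil$ thresholds give a $1.39$-approximation for large $n$. The earlier guarantee for convex status was $4$, with a number of thresholds that depends on the status function. Finally, without regularity the best leaderboard with a cutoff loses a factor $(1+o(1))\ln n/\ln\ln n$ in the worst case.

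\section{Related Work}

The closest work is \cite{ISS}, whose model we use. It builds on the status contests of Moldovanu, Sela and Shi \cite{MSS}. More recently, Xiao \cite{Xiao} studied direct mechanisms for a continuum of buyers of positional goods. His baseline model has linear status with ties counted as one half, and he considers other specifications as extensions. He characterizes the feasible status profiles by majorization, allows pooling under irregular distributions, and shows that one tier earns half of the optimal revenue. Our concern is a finite population and the set of all equilibria of the contribution game.

A badge mechanism is an all-pay auction. Chawla, Hartline and Sivan \cite{CHS} use ironing to design optimal all-pay contests. Chawla and Hartline \cite{CH} prove uniqueness of equilibrium for a class of anonymous order-based auctions with identically distributed bidders, and the uniqueness in \cite{ISS} rests on their theorem. We do not use it.

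The idea of adding unused messages that destroy unwanted equilibria comes from implementation theory; see Mookherjee and Reichelstein \cite{MR} and Jackson \cite{Jackson91}. We also borrow from that literature the integer game \cite{Maskin}, which ensures that the added messages stay unused. Unique implementation with quasi-linear utilities is studied by Matsushima \cite{Matsushima} and by d'Aspremont, Cr\'emer and G\'erard-Varet \cite{ACG}. There the designer chooses the message space and can make transfers depend on all reports. Here a user's only message is her contribution, its cost is sunk, and the only reward is a rank. Our way of reading a contribution as a random ability is the resampling used by Hartline and Lucier \cite{HL}.

Lower bounds of order $\log n/\log\log n$ for reserve prices under irregular distributions, obtained from sawtooth revenue curves, are known in auction theory \cite{HY,Hartline}. The lower bound in Section~\ref{sec:leader} adapts that idea. What we add there is an upper bound and the leading constant.

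\section{Badge Mechanisms and Social Status}

There are $n\ge2$ users. User $i$ privately knows her \emph{ability} $v_i$. Abilities are independent, and the distribution function $F_i$ of $v_i$ increases continuously and strictly from $0$ to $1$ on $[0,\bar v_i]$. We also write $F_i$ for the measure, and $F_{-i}$ for the product of the opponents' measures on $Z_i=\prod_{j\ne i}[0,\bar v_j]$. The integral of a function $y$ against a measure $\nu$ is written $\nu[y]$.

Users simultaneously choose contributions $b_i\ge0$. A \emph{badge mechanism} maps the contributions to a lottery over ordered partitions of the users. The classes of the partition are the badges. If a fraction $t_g$ of a user's $n-1$ opponents hold a better badge and a fraction $t_e$ hold the same badge, her \emph{status} is
\[
S(t_g+\beta t_e).
\]
Here $S$ is strictly decreasing on $[0,1]$, with $S(1)=0$ and the normalization $S(0)=1$, and $\beta\in[0,1]$ is the weight of a tie. The main model of \cite{ISS} is $\beta=1$, and its extension is linear $S$ with general $\beta$. For every $\beta$, a user in a higher class has strictly greater status than a user in a lower class.

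A contribution $b_i$ costs $b_i/v_i$. After scaling, the utility of user $i$ is $v_i$ times her status, minus $b_i$. The designer maximizes the expected total contribution.

An \emph{equilibrium} is a profile of possibly mixed strategies in which every user best responds with probability one. Uniqueness is up to events of probability zero. In the equilibrium that we construct, every ability best responds.

\section{Preliminaries from Optimal Auction Design}

The ability at quantile $q$ is $v_i(q)=F_i^{-1}(1-q)$. The \emph{revenue function} $R_i(q)=q\,v_i(q)$ is continuous, vanishes at $0$ and $1$, and is positive in between. The distribution is \emph{regular} if $R_i$ is concave. In general, let $\bar R_i$ be the least concave majorant of $R_i$, let $\kappa_i^*$ be the smallest maximizer of $R_i$, and let $r_i=v_i(\kappa_i^*)\in(0,\bar v_i)$.

For $v\in(0,\bar v_i]$, the (ironed) \emph{virtual ability} $\phi_i(v)$ is the right derivative of $\bar R_i$ at $1-F_i(v)$. It is non-decreasing and left-continuous in $v$. It is negative for small $v$, and it is positive exactly when $v>r_i$.

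\begin{lemma}[\cite{Myerson,BR}]\label{lem:myerson}
In any equilibrium of any badge mechanism, the expected contribution of user $i$ is at most the expectation of $\phi_i(v_i)$ times her status. If $\hat x:(0,\bar v_i]\to[0,1]$ is non-decreasing and depends on $v$ only through $\phi_i(v)$, then
\[
\E\Big[v_i\hat x(v_i)-\int_0^{v_i}\hat x(w)\,dw\Big]=\E[\phi_i(v_i)\hat x(v_i)].
\]
\end{lemma}

No density is needed for this. In quantile space the two sides are $\int R_i\,d(-\hat x)$ and $\int\bar R_i\,d(-\hat x)$, and $\hat x$ is constant on each interval where $\bar R_i>R_i$.

\section{The Optimal Badge Mechanism}\label{sec:optimal}

We first fix an allocation of badges that maximizes virtual surplus. We then show that its obvious implementation has bad equilibria, and we repair it.

\subsection{Maximizing Virtual Surplus}

For a profile $z\in\prod_j(0,\bar v_j]$, the \emph{virtual surplus} of an ordered partition is the sum over users of $\phi_i(z_i)$ times the status of $i$. The \emph{target allocation} is the following lottery.
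\begin{itemize}
\item If $\beta=1$, the users with positive virtual ability receive distinct badges in order of virtual ability, with ties broken uniformly at random. All others share the bottom badge.
\item If $\beta<1$, an ordered partition of maximum virtual surplus is chosen uniformly at random.
\end{itemize}
Let $x_i(z)$ be the expected status of user $i$ under this lottery. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:target}
The target allocation maximizes virtual surplus, and $x_i(z)$ is non-decreasing in $z_i$. Moreover:
\begin{enumerate}
\item[(a)] $x_i(z)<1$ if $\phi_i(z_i)<0$ and $\phi_j(z_j)\ge\phi_i(z_i)$ for some $j\ne i$;
\item[(b)] $x_i(z)>0$ if $\beta<1$ and $\phi_i(z_i)\ge\phi_j(z_j)$ for all $j$.
\end{enumerate}
\end{lemma}

The target status, utility and contribution of a user with ability $v>0$ are
\[
\hat x_i(v)=F_{-i}[x_i(v,\cdot)],\qquad U_i(v)=\int_0^v\hat x_i(w)\,dw,\qquad b_i^*(v)=v\hat x_i(v)-U_i(v).
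\]
Ability $0$ contributes $0$. By Lemmas~\ref{lem:myerson} and~\ref{lem:target}, no equilibrium of any badge mechanism has expected total contribution above $\sum_i\E[b_i^*(v_i)]$.

\subsection{Implementation}

For $0<v<v'$, the difference $b_i^*(v')-b_i^*(v)$ lies between $v$ and $v'$ times $\hat x_i(v')-\hat x_i(v)$. So $b_i^*$ is non-decreasing and has the same level sets as $\hat x_i$. Call a contribution $b$ \emph{spanned} for user $i$ if
\[
I_i(b)=\{v\in(0,\bar v_i]:b_i^*(v)=b\}
\]
is nonempty. In that case $I_i(b)$ is an interval, and we denote its endpoints by $w^-(b)\le w^+(b)$.

The \emph{basic mechanism} converts each contribution into a \emph{report} $z_i$, independently across users. A spanned contribution $b$ becomes a draw from $F_i$ conditioned on $I_i(b)$, or the single point of $I_i(b)$ if the interval is degenerate. An unspanned positive contribution is treated like the contribution $0$. If $0$ itself is unspanned, it becomes the report $z_i=0$. When all reports are positive, badges follow the target allocation at $z$. Otherwise the users who report $0$ take the last places in uniformly random order, and the others share one badge above them.

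For $\beta=1$ the abilities $v\le r_i$ contribute $0$. All other abilities contribute at least the cutoff $\theta_i=r_i\hat x_i(r_i+)$, which is positive because $\hat x_i(r_i+)\ge\prod_{j\ne i}F_j(r_j)$. Suppose also that the users are identically distributed. Then $0<\phi(v)<\phi(v')$ implies $\hat x(v)<\hat x(v')$, since all opponents may lie between $v$ and $v'$. So the basic mechanism simply ranks the positive spanned contributions. It is an instance of a \emph{scoring leaderboard}, which applies a common score function to the contributions, gives the bottom badge to non-positive scores, and ranks positive scores with uniformly random tie-breaking. No choice of score function gives uniqueness in general.

\begin{example}[Ironing creates bad equilibria]\label{ex:bad}
Let $\beta=1$, fix $0<\eps<1/10$, and take the concave status function
\[
S(t)=\min\{1-\eps^2t,\ (1-t)/\eps^2\}.
\]
Put $l=1-2\eps^3$ and $u=1-\eps^3$. Then $S(l)=2\eps$, the average of $S$ on $[l,u]$ is $3\eps/2$, and $\int_0^1S=1/(1+\eps^2)$. Define
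\begin{equation}\label{eq:Sn}
S_n(q)=\E\Big[S\Big(\frac{\mathrm{Bin}(n-1,q)}{n-1}\Big)\Big],
\end{equation}
and let $A(p,p')$ be the average of $S_n$ on $[p,p']$. Since $S_n\to S$ uniformly, we can fix $n$ with
\[
A(l,u)<2\eps,\qquad S_n(l)-A(l,u)>\eps/3,\qquad A(0,1)>1-\eps^2.
\]

All users have the same distribution. Let $v(q)=2-q/2$ on $[0,l]\cup\{u\}$. On $(l,u)$, interpolate $v$ continuously and strictly monotonically so that $R$ is strictly below its chord. On $[u,1]$, let $v$ fall linearly to $0$. Then $(l,u)$ is the only ironed interval, $\kappa^*=u$, and $\bar R'\ge1$ on $[0,u)$. The optimal contribution per user is at least $\int_0^uS_n>1/2$. The quantiles in $(l,u)$ pool at the contribution $\theta=v(u)A(l,u)<4\eps$.

Take any scoring leaderboard in which $b^*$ is an equilibrium that yields the target allocation. Choose $u'\in(u,1)$ with $v(u')A(0,u')=\theta$. Let the quantiles up to $u'$ contribute $\theta$ and the others $0$. Ability $v$ then has utility $\max\{0,\,vA(0,u')-\theta\}$. We check that no contribution $c$ with positive score does better.
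\begin{itemize}
\item If $c$ has the same score as $\theta$, then $c\ge\theta$, because $b^*$ is an equilibrium.
\item If $c$ has a lower score, it earns status $S_n(u)$ against $b^*$, so $c\ge v(u)S_n(u)$. It now yields utility at most $(v-v(u))S_n(u)$. This is at most $\max\{0,\,vA(l,u)-\theta\}$, and $A(l,u)<A(0,u')$.
\item If $c$ has a higher score, it earns status at least $S_n(l)$ against $b^*$. The pooled abilities are at least $3/2$ and do not deviate to it, so $c-\theta\ge\eps/2$. The extra status is now worth at most $2(1-A(0,u'))<2\eps^2<\eps/2$.
\end{itemize}
So this is an equilibrium, and it yields less than an $8\eps$ fraction of the optimum.
\end{example}

To remove such equilibria we let users buy status contingent on the reports of their opponents. For real $x$ define
\[
P_i(x)=\max_{0\le w\le\bar v_i}\big(wx-U_i(w)\big).
\]
This function is convex and non-decreasing with $P_i(0)=0$, so it is strictly increasing where it is positive. Lemma~\ref{lem:target}(a) gives $\hat x_i(v)<1$ for small $v$, so $P_i(1)>0$. At $x=\hat x_i(v)$ the maximizers $w$ form the closure of the level set of $v$. Hence, with $b=b_i^*(v)$, the value and the one-sided derivatives are
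\begin{equation}\label{eq:P}
P_i(\hat x_i(v))=b,\qquad P_i'(\hat x_i(v)-)=w^-(b),\qquad P_i'(\hat x_i(v)+)=w^+(b).
\end{equation}
A \emph{claim} for user $i$ is a Borel function $y:Z_i\to[0,1]$. Its \emph{price} is $\pi_i(y)=P_i(F_{-i}[y])$.

Fix a \emph{cap} $c_i\in(0,\infty]$ for each user. The continuous claims with values in $(0,1)$ and price in $(0,c_i)$ form a nonempty open subset $Y_i$ of the separable space $C(Z_i)$. Choose a dense sequence $y_{i,1},y_{i,2},\dots$ in $Y_i$ whose prices are distinct and avoid the countably many $b$ for which $I_i(b)$ has positive length. This is possible because adding a small constant to a claim in $Y_i$ changes its price. Every tail of the sequence is also dense.

\begin{definition}[Ticket Mechanism]
A user $i$ who contributes exactly $\pi_i(y_{i,k})$ holds \emph{ticket number $k$}. All other contributions are converted into reports as before.
\begin{itemize}
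\item If nobody holds a ticket, the basic mechanism assigns the badges.
\item If only user $i$ holds a ticket, and its number is $k$, she is alone at the top with probability $y_{i,k}(z_{-i})$ and alone at the bottom otherwise. The others share one badge.
\item If several users hold tickets, a random one of those with the highest number is alone at the top. The others share one badge.
\end{itemize}
\end{definition}

For a contribution $b$ of user $i$, let $y_b(z_{-i})$ be her expected status when the opponents hold no tickets and report $z_{-i}$. Then
\begin{equation}\label{eq:fair}
\pi_i(y_b)\le b,\qquad\text{with equality if $b$ is spanned or is a ticket price.}
\end{equation}
For tickets this is the definition, and for other spanned contributions it is \eqref{eq:P}. The remaining contributions have $y_b=y_0$. This claim has price $0$: either $0$ is spanned, or $y_0=0$ almost everywhere under $F_{-i}$.

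\begin{lemma}\label{lem:tickets}
The profile $b^*$ is an equilibrium of the ticket mechanism. In any equilibrium, let $V_i(v)$ be the supremum of the expected utilities available to user $i$ with ability $v$. Then:
\begin{enumerate}
\item[(a)] With probability one nobody holds a ticket, and every contribution is spanned or zero.
\item[(b)] Let $\mu_j$ be the law of the report $z_j$, and $\mu_{-i}=\prod_{j\ne i}\mu_j$. For every $v$ and every claim $y$ with $\pi_i(y)<c_i$,
\[
V_i(v)\ge v\,\mu_{-i}[y]-\pi_i(y).
\]
\item[(c)] If $\mu_{-j}=F_{-j}$ for some $j$, the equilibrium is $b^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $b^*$, each ticket price is contributed by at most one ability. So tickets have probability zero and each report $z_j$ has law $F_j$. A contribution $b$ then gives user $i$ expected status $X=F_{-i}[y_b]$, and by \eqref{eq:fair} her utility is
\begin{equation}\label{eq:br}
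vX-b\le vX-P_i(X)\le U_i(v).
\end{equation}
The contribution $b_i^*(v)$ attains $U_i(v)$. This is true even if it is a ticket price, since $P_i(X)=P_i(\hat x_i(v))>0$ forces $X=\hat x_i(v)$. Thus $b^*$ is an equilibrium.

Now fix any equilibrium. Let $T_i$ be the event that an opponent of $i$ holds a ticket, and let $\nu_i$ be the sub-probability law of $z_{-i}$ on the complement of $T_i$. We show that
\begin{equation}\label{eq:menu}
V_i(v)\ge v\big(\Pr[T_i]+\nu_i[y]\big)-\pi_i(y)\qquad\text{whenever }\pi_i(y)<c_i.
\end{equation}
We may assume $\pi_i(y)>0$, because a claim of price zero can be raised towards the constant $1$ until its price is positive and as small as we wish. Approximate $y$ in $L^1(\nu_i+F_{-i})$ by continuous functions with values in $(0,1)$. Close approximations lie in $Y_i$, so $y$ is also approximated by tickets with arbitrarily large numbers. As the number grows, the probability that some opponent holds an equal or larger one tends to zero. This proves \eqref{eq:menu}.

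Apply \eqref{eq:menu} to $y=y_b$ and use \eqref{eq:fair}. It follows that if $b<c_i$ is a best response for an ability $v>0$, then $b$ earns status $1$ almost surely on $T_i$.

Suppose that some user $j$ holds a ticket with positive probability, and take $i\ne j$. Abilities $0<v<c_i$ of user $i$ contribute at most $v$, so they earn status $1$ almost surely on $T_i$. Without a ticket this is impossible, since a ticket holder is then placed above $i$ with positive probability. So $i$ also holds a ticket with positive probability. By independence, $i$ and $j$ hold tickets simultaneously with positive probability. Ticket prices are below the caps, so both must then have status $1$. But only one user is at the top, a contradiction. Finally, a positive contribution that is neither spanned nor a ticket price is strictly worse than $0$. This proves (a), and \eqref{eq:menu} becomes (b).

For (c), user $j$ faces the same problem as under $b^*$, so her best responses give equality throughout \eqref{eq:br}. At an interior continuity point $v$ of $\hat x_j$, this requires $X=U_j'(v)=\hat x_j(v)$ and $b=b_j^*(v)$. So $j$ plays $b_j^*$ and $\mu_j=F_j$. The same argument now applies to every user.
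\end{proof}

\begin{theorem}[Optimal Badge Mechanism]\label{thm:main}
For all $n$, $S$, $F_1,\dots,F_n$ and $\beta\in[0,1]$, the ticket mechanism with caps $c_i=\infty$ has $b^*$ as its unique equilibrium. No equilibrium of any badge mechanism has a larger expected total contribution. If $\beta=1$, the same holds for arbitrary positive caps.
\end{theorem}

\begin{proof}
Only uniqueness remains. We treat $\beta=1$ here and $\beta<1$ in Section~\ref{sec:ties}.

Since $U_i$ vanishes on $[0,r_i]$, we have $P_i(x)\ge r_ix$, with equality for $0\le x\le\hat x_i(r_i+)$. Fix an equilibrium. The function $V_i$ is continuous and non-decreasing with $V_i(0)=0$. Let $a_i$ be its largest zero in $[0,\bar v_i]$. Lemma~\ref{lem:tickets}(b), with $v=a_i$ and $y$ a small multiple of $\one_E$, gives $a_i\mu_{-i}(E)\le r_iF_{-i}(E)$ for every Borel set $E$. Thus
\[
D_i=r_iF_{-i}-a_i\mu_{-i}
\]
is a non-negative measure. Its total mass is $r_i-a_i$, so $a_i\le r_i$ for all $i$.

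Abilities above $a_j$ have positive utility, and the contribution $0$ earns no status. They therefore make positive spanned contributions and report more than $r_j$. Hence $\mu_j((0,r_j])\le F_j(a_j)\le F_j(r_j)$. For the box $B=\prod_{j\ne i}(0,r_j]$ this gives
\[
D_i(B)\ge(r_i-a_i)F_{-i}(B).
\]
Take an ability $v>a_i$ and its equilibrium contribution $b$. Then $y_b=1$ on $B$, because $i$ is the only user with positive virtual ability there. Also $b=\pi_i(y_b)\ge r_iF_{-i}[y_b]$. So, for almost every $v>a_i$,
\[
0<v\,\mu_{-i}[y_b]-b\le(v-a_i)-D_i[y_b]\le(v-a_i)-(r_i-a_i)F_{-i}(B).
\]
Letting $v$ decrease to $a_i$ gives $a_i=r_i$. Then $D_i$ has total mass zero, so $\mu_{-i}=F_{-i}$. Lemma~\ref{lem:tickets}(c) finishes the proof.
\end{proof}

For $\beta=1$ and identically distributed users, take any cap below the cutoff. Then, as long as nobody holds a ticket, the mechanism is the ironed leaderboard.

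\subsection*{Drawbacks of the mechanism}
The designer must know the distributions, and status is not monotone in the contribution at unspanned levels and ticket prices. The mechanism also uses infinitely many tickets and an integer game, so it is open to Jackson's criticism of unbounded mechanisms \cite{Jackson92}. The next two sections measure what simpler mechanisms achieve.

\section{Absolute Threshold Mechanisms}\label{sec:absolute}

In this section and the next, $\beta=1$ and all users have the same distribution. We drop user subscripts and count contributions per user. The polynomial $S_n$ in \eqref{eq:Sn} decreases strictly from $1$ to $0$, and it is concave when $S$ is. Let $Q$ be a random variable with $\Pr[Q>q]=S_n(q)$, and let $\hat R(q)=\bar R(\min\{q,\kappa^*\})$. The function $\hat R$ is concave and non-decreasing. The optimal virtual surplus per user is
\begin{equation}\label{eq:opt}
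\opt=\int_0^{\kappa^*}\bar R'(q)S_n(q)\,dq=\E[\hat R(Q)].
\end{equation}

An \emph{absolute threshold mechanism} fixes $m$ contribution thresholds, and a user's badge is the number of thresholds she reaches. As in \cite{ISS}, we evaluate it at its symmetric equilibrium. We use the following result of that paper, whose proof does not need regularity. The symmetric equilibrium is unique and is described by quantiles $\kappa_1\ge\dots\ge\kappa_m$, where the users with $q\le\kappa_t$ reach threshold $t$. Every such vector of quantiles arises from some thresholds. With $\kappa_0=1$ and $\kappa_{m+1}=0$, the expected contribution is
\begin{equation}\label{eq:apx}
\sum_{t=1}^mR(\kappa_t)\big(S_n(\kappa_t)-S_n(\kappa_{t-1})\big)=\sum_{t=1}^m\big(R(\kappa_t)-R(\kappa_{t+1})\big)S_n(\kappa_t).
\end{equation}
Let $\apx_m$ be the maximum of \eqref{eq:apx}. The three theorems below are proved in the appendix.

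\begin{theorem}\label{thm:concave}
If $S$ is concave and $F$ is regular, then $\opt\le(1+1/m)\,\apx_m$. The constant is best possible for every $m\ge1$ and $n\ge2$.
\end{theorem}

\begin{theorem}\label{thm:irregular}
If $S$ is concave and $F$ is arbitrary, then $\opt\le\frac52\apx_1$. The constant is best possible for every $n\ge2$.
\end{theorem}

Without concavity the loss depends on the size of the population. Let $\psi(x)=x/(1-e^{-x})$.

\begin{theorem}\label{thm:general}
The supremum of $\opt/\apx_m$ over all status functions and regular distributions is $(1+o(1))\,\psi(\ln n/m)$ as $n\to\infty$, uniformly in $m$. The same holds for the supremum over convex status functions.
\end{theorem}

\section{Approximation with Leaderboards}\label{sec:leader}

We next ask how the optimal mechanism of \cite{ISS} performs when regularity fails. In the symmetric equilibrium of a leaderboard with a cutoff, the quantiles $q$ up to some $\kappa$ receive expected status $S_n(q)$ and the others receive $0$. The expected contribution is
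\[
L(\kappa)=R(\kappa)S_n(\kappa)-\int_0^\kappa R(q)S_n'(q)\,dq=\E[R(\min\{Q,\kappa\})].
\]

\begin{theorem}\label{thm:leader}
The supremum of $\opt/\max_\kappa L(\kappa)$ over all status functions and distributions is $(1+o(1))\ln n/\ln\ln n$ as $n\to\infty$.
\end{theorem}

The proof is in the appendix. The idea of the upper bound is that an ironed interval causes a large loss only if ability falls by a large factor across it, and there is room for few such intervals.

\section{Arbitrary Treatment of Equal Status Opponents}\label{sec:ties}

We now complete the proof of Theorem~\ref{thm:main}. Let $\beta<1$, let the distributions be arbitrary again, and let all caps be infinite. A shared bottom badge now has positive status, so the argument based on the cutoff is not available. Instead we compare the distribution of a user's report with the distribution of her ability.

Fix an equilibrium. Call $(v,b)$ an \emph{equilibrium pair} of user $i$ if $v>0$ and $b$ is a spanned best response for $v$ that is not a ticket price.

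\begin{lemma}\label{lem:foc}
With probability one, a user's ability and contribution form an equilibrium pair. For every equilibrium pair $(v,b)$ of user $i$ and every Borel set $E\subseteq Z_i$:
\begin{enumerate}
\item[(a)] if $y_b<1$ on $E$, then $v\,\mu_{-i}(E)\le w^+(b)F_{-i}(E)$;
\item[(b)] if $y_b>0$ on $E$, then $v\,\mu_{-i}(E)\ge w^-(b)F_{-i}(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tickets}(b) and \eqref{eq:fair}, $y_b$ maximizes $v\,\mu_{-i}[y]-P_i(F_{-i}[y])$ over all claims. For (a), let $E_\delta=E\cap\{y_b\le1-\delta\}$ and compare $y_b$ with $y_b+\eps\one_{E_\delta}$. Let $\eps\to0$ using \eqref{eq:P}, and then let $\delta\to0$. For (b), subtract a small multiple of the indicator of $E\cap\{y_b\ge\delta\}$ instead.

By Lemma~\ref{lem:tickets}(a), it remains to exclude the contribution $0$ when it is unspanned. In that case $U_i(w)>0$ for all $w>0$, so $P_i'(0+)=0$. Also $F_{-i}[y_0]=0$, and $y_0<1$ everywhere because the user is alone in last place with positive probability. The argument for (a), with $E=Z_i$, shows that $0$ is a best response only for $v=0$.
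\end{proof}

In particular, reports are positive almost surely. From now on all sets of reports are taken inside $\prod_{j\ne i}(0,\bar v_j]$, which has full measure under both $\mu_{-i}$ and $F_{-i}$.

\begin{lemma}\label{lem:cross}
Let $0<w<\bar v_i$ and let $E$ be a Borel set of opponents' reports.
\begin{enumerate}
\item[(a)] If $\mu_i((0,w])\ge F_i(w)$ and $x_i(w,\cdot)<1$ on $E$, then $\mu_{-i}(E)\le F_{-i}(E)$.
\item[(b)] If $\mu_i((0,w])<F_i(w)$ and $x_i(w,\cdot)>0$ on $E$, then $\mu_{-i}(E)\ge F_{-i}(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b_0=b_i^*(w)$ and $w^\pm=w^\pm(b_0)$. Let $\alpha$ be the probability that the basic mechanism converts $b_0$ into a report of at most $w$. Smaller spanned contributions always give reports below $w$, and larger ones give reports above $w$. With $b_i$ denoting the random equilibrium contribution, we get
\[
\mu_i((0,w])-F_i(w)=(1-\alpha)\Delta^-+\alpha\Delta^+,
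\]
where
\[
\Delta^-=\Pr[b_i<b_0]-F_i(w^-),\qquad\Delta^+=\Pr[b_i\le b_0]-F_i(w^+).
\]

(a) Suppose first that $\alpha>0$ and $\Delta^+\ge0$. Since $F_i$ is strictly increasing, for every $\eps>0$ there is an equilibrium pair with $b\le b_0$ and $v>w^+-\eps$. This $b$ gives a report of at most $w$ with positive probability, so $y_b<1$ on $E$ by the monotonicity of $x_i$. Also $w^+(b)\le w^+$. Apply Lemma~\ref{lem:foc}(a) and let $\eps\to0$.

Otherwise, either $\alpha=0$, in which case $w^-=w$ and $\Delta^-\ge0$, or $\alpha\Delta^+<0$, in which case $\Delta^->0$ and some contribution below $b_0$ is spanned. In both cases $w^->0$ and $\Delta^-\ge0$. So there are equilibrium pairs with $b<b_0$ and $v>w^--\eps$. They satisfy $y_b<1$ on $E$ and $w^+(b)\le w^-$, and we conclude in the same way.

(b) If $\Delta^+<0$, there is an equilibrium pair with $b>b_0$ and $v<w^+$. Otherwise $\alpha<1$ and $\Delta^-<0$, and there is an equilibrium pair with $b\ge b_0$ and $v<w^-$. In both cases $0<v<w^-(b)$, and $b$ gives a report above $w$ with positive probability. So $y_b>0$ on $E$, and Lemma~\ref{lem:foc}(b) gives the result.
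\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\beta<1$]
Take a sequence of abilities $w$ decreasing to $0$, small enough that $\phi_i(w)<0$ for every user. After passing to a subsequence and relabeling, user $1$ has the largest $\phi_i(w)$ for each $w$ in the sequence. Fix such a $w$ and put $s=\phi_1(w)<0$. For $j\ne1$ let
\[
w_j=\max\{t:\phi_j(t)\le s\}\in[w,r_j],\qquad B=\prod_{j\ne1}(0,w_j].
\]
The maximum exists by left-continuity.

By Lemma~\ref{lem:target}, $x_1(w,\cdot)<1$ outside $B$ and $x_1(w,\cdot)>0$ on $B$. If $\mu_1((0,w])\ge F_1(w)$, apply Lemma~\ref{lem:cross}(a) to the complement of $B$. If not, apply Lemma~\ref{lem:cross}(b) to $B$. Either way,
\[
\mu_{-1}(B)\ge F_{-1}(B).
\]
Both sides are products, so some $j\ne1$ has $\mu_j((0,w_j])\ge F_j(w_j)$.

If $z_1\ge w$, then $\phi_1(z_1)\ge s\ge\phi_j(w_j)$, and so $x_j(w_j,z_{-j})<1$ by Lemma~\ref{lem:target}(a). Lemma~\ref{lem:cross}(a) for user $j$ now gives
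\[
\mu_{-j}(E)\le F_{-j}(E)\qquad\text{for all Borel }E\subseteq\{z_1\ge w\}.
\]
Some $j$ occurs for infinitely many $w$ in the sequence. For this $j$ the inequality extends to all Borel sets, since $z_1>0$ almost surely. Both sides are probability measures, so $\mu_{-j}=F_{-j}$. By Lemma~\ref{lem:tickets}(c) the equilibrium is $b^*$.
\end{proof}

\section{Conclusion}

Requiring a unique equilibrium costs the designer of a badge system no contributions, even with irregular and asymmetric abilities and any value of ties. It does cost simplicity, since no scoring leaderboard suffices in general. We do not know whether the infinite family of tickets can be replaced by a finite one, or whether the integer game can be avoided.

\appendix
\section{Appendix}

\subsection{Proofs from Section \ref{sec:optimal}}

\begin{proof}[Proof of Lemma~\ref{lem:target}]
Optimality needs proof only for $\beta=1$. List the users of any ordered partition from top to bottom. The $k$th user has status at most $S(\frac{k-1}{n-1})$. By the rearrangement inequality, the virtual surplus is at most $\sum_k\max\{\phi_{(k)},0\}\,S(\frac{k-1}{n-1})$, where $\phi_{(k)}$ is the $k$th largest virtual ability. The target allocation attains this bound.

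Suppose $z_i$ increases. If $\phi_i(z_i)$ stays the same, so does the lottery. If it increases, take any maximizer before the change and any maximizer after it. Adding the two optimality inequalities shows that the second gives $i$ at least as much status as the first.

For $\beta=1$, part (a) is immediate, so let $\beta<1$. Swapping two users exchanges their statuses and affects nobody else. Hence in a maximizer a user with strictly higher virtual ability never has a lower badge, and swapping users with equal virtual abilities gives another maximizer. In (b), some maximizer therefore has $i$ in the top class, where her status is at least $S(\beta)>0$.

In (a), some maximizer places $j$ weakly above $i$. It gives $i$ status below $1$ unless $\beta=0$ and both are in the top class. In that case, move $i$ to a class of her own just below the top class. This lowers her status and changes no other status. Since $\phi_i(z_i)<0$, the virtual surplus rises, a contradiction.
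\end{proof}

\subsection{Proofs from Section \ref{sec:absolute}}

The lower bounds in Theorems~\ref{thm:concave} and~\ref{thm:general} use the regular distributions $F(v)=v^\gamma$ on $[0,1]$ with $\gamma\to\infty$, which \cite{ISS} used for one threshold. They satisfy $R(q)\le q$ and $R(q)\to q$ for $q<1$. By \eqref{eq:opt} and the two forms of \eqref{eq:apx},
\begin{equation}\label{eq:flat}
\opt\to\int_0^1S_n,\qquad \apx_m\le\max_{\kappa}\sum_{t=1}^m(\kappa_t-\kappa_{t+1})S_n(\kappa_t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Define $p_t$ by $S_n(p_t)=t/(m+1)$ for $1\le t\le m+1$, and take $\kappa_t=\min\{p_t,\kappa^*\}$. By regularity $R(\kappa_t)=\hat R(p_t)$. Let $g=\hat R\circ S_n^{-1}$. The second form of \eqref{eq:apx} gives
\[
\apx_m\ge\sum_{t=1}^m\big(\hat R(p_t)-\hat R(p_{t+1})\big)\frac{t}{m+1}=\frac1{m+1}\sum_{t=1}^mg\Big(\frac t{m+1}\Big).
\]
The inverse of a concave decreasing function is concave, so $g$ is concave. Since $S_n(Q)$ is uniform on $[0,1]$, we have $\opt=\int_0^1g$. The $t$th smallest of $m$ independent uniform variables, $\xi_{(t)}$, has mean $t/(m+1)$. By Jensen's inequality,
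\[
\sum_{t=1}^mg\Big(\frac t{m+1}\Big)\ge\E\sum_{t=1}^mg(\xi_{(t)})=m\cdot\opt.
\]

For tightness take $S(t)=1-t$, so that $S_n(q)=1-q$, and use \eqref{eq:flat}. Then $\opt\to1/2$. The $m+1$ gaps $d_t=\kappa_t-\kappa_{t+1}$, $0\le t\le m$, sum to $1$. The sum in \eqref{eq:flat} equals $\frac12(1-\sum_td_t^2)\le\frac{m}{2(m+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irregular}]
Scale abilities so that $\apx_1=\max_qR(q)S_n(q)=1$. Let $M=\max_q qS_n(q)$, attained at $p\in(0,1)$, and consider the increasing affine function $\ell(q)=1-q+q/M$.

For $q\ge p$ we have $R(q)\le q\,v(p)\le q/M\le\ell(q)$. For $q\le p$ we have $R(q)\le1/S_n(q)\le\ell(q)$, because $1/S_n$ is convex and the last inequality holds at $0$ and at $p$. Hence $\hat R\le\ell$. Concavity of $S_n$ gives $\E[Q]=\int_0^1S_n\le S_n(1/2)\le2M$ and $M\ge1/4$. Therefore
\[
\opt\le1+(1/M-1)\cdot2M=3-2M\le5/2.
\]

For tightness take $S(t)=1-t$. Consider the function equal to $1/(q(1-q))$ on $(0,1/2]$ and to $4$ on $[1/2,1)$. Approximate it pointwise from below by bounded, continuous, strictly decreasing functions $v$ with $v(1)=0$. Each has $R(q)(1-q)\le1$, so $\apx_1\le1$. The limiting revenue function tends to $1$ at $0$ and to $4$ at $1$. Thus $\liminf\hat R(q)\ge1+3q$ on $(0,1)$, and $\liminf\opt\ge5/2$.
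\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Upper bound.} By regularity, $R$ is strictly increasing on $[0,\kappa^*]$. Put $R^*=R(\kappa^*)$ and define $h$ on $[0,R^*]$ by $h(R(q))=S_n(q)$ for $q\le\kappa^*$. Then $\opt=\int_0^{R^*}h$. Since $\hat R(q)\ge R^*q$ and $S_n(q)\ge(1-q)^{n-1}$, we also have $\opt\ge R^*\E[Q]\ge R^*/n$.

Let $\lambda=\ln n+\ln\ln n$ and $\delta=\lambda/m$. Draw $\xi$ uniformly from $[0,1]$, and choose $\kappa_t\le\kappa^*$ with $R(\kappa_t)=\rho_t:=R^*e^{-(t-1+\xi)\delta}$. By \eqref{eq:apx},
\[
\apx_m\ge(1-e^{-\delta})\,\E\sum_{t=1}^m\rho_th(\rho_t)=\frac1{\psi(\delta)}\int_{R^*e^{-\lambda}}^{R^*}h\ge\frac{1-ne^{-\lambda}}{\psi(\delta)}\,\opt.
\]
Here $ne^{-\lambda}=1/\ln n$ and $\psi(\delta)\le(\lambda/\ln n)\,\psi(\ln n/m)$, which gives the bound.

\emph{Lower bound.} Take the convex function $S(t)=\frac n{(n-1)t+1}-1$ from \cite{ISS}; its scale does not affect the ratio. Then
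\[
S_n(q)=\frac{1-(1-q)^n}{q}-1\le\min\{n,1/q\},\qquad\int_0^1S_n=\sum_{k=2}^n\frac1k\ge\ln n-1.
\]
Each term of the sum in \eqref{eq:flat} is at most $1$, so $\apx_m\le m$. For a second bound put $\kappa_t'=\max\{\kappa_t,1/n\}$. The parts of the gaps that lie below $1/n$ contribute at most $1$ in total, so the sum is at most $1+\sum_{t=1}^m(1-\kappa'_{t+1}/\kappa'_t)$. The product of these $m$ ratios is at least $1/n$. The inequality of arithmetic and geometric means gives $\apx_m\le1+G$, where
\[
G=m(1-n^{-1/m})=\frac{\ln n}{\psi(\ln n/m)}.
\]
If $m\le\sqrt{\ln n}$, then $m=(1+o(1))G$. If $m>\sqrt{\ln n}$, then $G\to\infty$ uniformly, because $G$ increases with $m$. In both cases $\apx_m\le(1+o(1))G$.
\end{proof}

\subsection{Proofs from Section \ref{sec:leader}}

\begin{proof}[Proof of Theorem~\ref{thm:leader}]
\emph{Upper bound.} Let $\Lambda=\max_\kappa L(\kappa)$, so that $R(q)S_n(q)\le\Lambda$ for all $q$. Fix $M>1$. Consider the maximal open intervals $(l,u)\subseteq(0,\kappa^*)$ on which $\bar R>R$. On each of them $\bar R$ is the chord of $R$, and $R(q)\ge q\,v(u)$. Call the interval \emph{steep} if $v(l)>Mv(u)$.

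On an interval that is not steep, $\bar R(q)\le q\,v(l)\le MR(q)$. On a steep one, $\bar R(q)\le R(l)+\frac quR(u)\le R(l)+R(q)$. By \eqref{eq:opt},
\[
\opt\le M\,L(\kappa^*)+\sum_{\text{steep}}R(l)\Pr[l<Q<u].
\]
If $l<1/n$, then $S_n(l)\ge(1-1/n)^{n-1}\ge1/e$, so $R(l)\le e\Lambda$. These intervals contribute at most $e\Lambda$ in total. Every other steep interval contributes at most $R(l)S_n(l)\le\Lambda$. There are at most $\ln n/\ln M$ of those, because $R(1/n)\le R(\kappa^*)$ implies $v(1/n)\le n\,v(\kappa^*)$. Thus $\opt\le(M+e+\ln n/\ln M)\Lambda$. Take $M=\ln n/(\ln\ln n)^2$.

\emph{Lower bound.} Let $\rho=\lceil\ln\ln n\rceil$ and $M=\lceil\ln n\rceil$. Put $q_0=0$ and $q_k=(\rho M)^k/n$ for $1\le k\le K$, where $K$ is the largest integer with $q_K\le1/4$. Then $K=(1+o(1))\ln n/\ln\ln n$. Let $v(q)=M^{-k}$ on $(q_{k-1},q_k]$ and $v(q)=M^{-K-1}$ on $(q_K,1)$. Write $R_k=R(q_k)=\rho^k/n$. Then $R\le R_k$ on $[0,q_k]$, and $R(q)\le M^{-k-1}q$ for $q>q_k$.

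Take, without normalizing,
\[
S(t)=\sum_{k=1}^K\rho^{-k}\,\one\{(n-1)t<2nq_k\}.
\]
Then $S_n(q)=\sum_k\rho^{-k}\Pr[Q_k>q]$, where $Q_k$ is the $(2nq_k)$th smallest of $n-1$ independent uniform variables. This variable has mean $2q_k$ and variance at most $2q_k/n$. Chebyshev's inequality gives $\Pr[Q_k\le q_k]\le2/(nq_k)\le2/M$. Therefore
\[
n\cdot\opt=\sum_k\frac{\E[\hat R(Q_k)]}{R_k}\ge K\Big(1-\frac2M\Big),\qquad n\,L(\kappa)=\sum_k\frac{\E[R(\min\{Q_k,\kappa\})]}{R_k}.
\]
In the last sum, a term with $q_k<\kappa$ is at most $\Pr[Q_k\le q_k]+M^{-k-1}\E[Q_k]/R_k\le4/M$. If $k_0$ is the first index with $q_{k_0}\ge\kappa$, each term with $k\ge k_0$ is at most $R_{k_0}/R_k=\rho^{k_0-k}$. Hence $n\,L(\kappa)\le4K/M+\rho/(\rho-1)=1+o(1)$ for every $\kappa$.

To meet the assumptions of the model, approximate $v$ from below by continuous strictly decreasing functions that vanish at $1$, and add a small multiple of $1-t$ to $S$. The bounds on $\opt$ and $L$ persist up to arbitrarily small errors.
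\end{proof}

\end{document}
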